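# Connected friends-and-strangers graphs can have factorial diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $n$-vertex graphs $X,Y$ whose friends-and-strangers graph is connected and has diameter $(n!)^{1-o(1)}$. This disproves the conjecture that connectivity forces polynomial diameter, and the exponent is best possible. We also prove that deciding connectivity is PSPACE-complete. Finally, we determine, up to its boundary, the region of pairs $(\alpha,\beta)$ for which minimum degrees $\alpha n$ and $\beta n$ force connectivity for large $n$.

## 1. Introduction

Let $X$ and $Y$ be graphs on $n$ vertices. We call the vertices and edges of $X$ *people* and *friendships*, and those of $Y$ *houses* and *roads*. A *configuration* is a bijection from people to houses. A *swap* exchanges two friends whose houses are joined by a road. The friends-and-strangers graph $\mathrm{FS}(X,Y)$ of Defant and Kravitz [4] has the configurations as vertices and the swaps as edges.

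### Diameter

Defant and Kravitz [4], and Alon, Defant and Kravitz [2], asked whether distances in $\mathrm{FS}(X,Y)$ are polynomially bounded. They are when one graph is a star [9], a path or a cycle [7], and when the minimum degrees are large [1, 10].

The best previous lower bound is due to Jeong [7], who found a *disconnected* example with a component of diameter $e^{\Omega(n)}$. Akella and Li [1] conjectured that the diameter is polynomial whenever $\mathrm{FS}(X,Y)$ is connected. Mawhinney [10, Section 9] calls this one of the biggest open problems in the subject. We disprove the conjecture.

**Theorem 1.** *There is a constant $C$ such that, for all large $n$, there are $n$-vertex graphs $X,Y$ for which $\mathrm{FS}(X,Y)$ is connected and*
$$\operatorname{diam}\mathrm{FS}(X,Y)\ \ge\ (n-\lceil C\log n\rceil)!\ =\ n!\,e^{-O(\log^2 n)}.$$

Since $\mathrm{FS}(X,Y)$ has $n!$ vertices, the largest possible diameter is $(n!)^{1-o(1)}$. This improves Jeong's bound even without the requirement of connectivity.

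### Complexity

Yang and Zhang [12] proved that deciding whether two *given* configurations lie in the same component is PSPACE-complete. Our construction settles the complexity of connectivity itself.

**Theorem 2.** *Given $X$ and $Y$, it is PSPACE-complete to decide whether $\mathrm{FS}(X,Y)$ is connected.*

### Minimum degree

Let $X,Y$ be connected, with $\delta(X)\ge\alpha n$, $\delta(Y)\ge\beta n$ and $\alpha\le\beta$. Extending work of Bangachev [3], Mawhinney [10] proved that $\mathrm{FS}(X,Y)$ is connected if $2\alpha+3\beta\ge3$, and asked for a classification of all pairs that force connectivity.

Let $\mathcal D\subset(0,1)^2$ be the symmetric set whose points with $\alpha\le\beta$ are those satisfying at least one of the following:

- $\alpha\le 3/k$ and $\beta\le 1-2/k$ for some integer $k\ge5$;
- $\beta\le5/8$ and $9\alpha+4\beta\le7$.

At every interior point of $\mathcal D$ there are arbitrarily large connected $X,Y$ with $\mathrm{FS}(X,Y)$ disconnected. The first family is due to Bangachev [3, Proposition 1.6] and the second to Mawhinney [10, Section 7]. We show that these constructions are optimal.

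**Theorem 3.** *For each $(\alpha,\beta)\in(0,1)^2\setminus\mathcal D$ there are $C$ and $n_0$ with the following property. Let $X,Y$ be connected graphs on $n\ge n_0$ vertices with $\delta(X)\ge\alpha n$ and $\delta(Y)\ge\beta n$. From any configuration, any two people can be exchanged in at most $C$ swaps, with everyone else restored. In particular, $\mathrm{FS}(X,Y)$ is connected and has diameter at most $Cn$.*

For example, $(0.51,0.63)$ forces connectivity for large $n$. The theorem makes no claim about small $n$ or about the boundary of $\mathcal D$.

### Tools and outline

We use two classical results.

**Wilson's theorem** (a special case of [11]). *If one person is a friend of all the others, and $Y$ is 2-connected and contains a triangle, then $\mathrm{FS}(X,Y)$ is connected.*

**Erdős's theorem** [5]. *Fix $k$, $t$ and $c>0$. If $V$ is large enough, every subset of $V^k$ of density at least $c$ contains a product $U_1\times\dots\times U_k$ with all $|U_i|=t$.*

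The difficulty in Theorems 1 and 2 is that all $n!$ configurations must be controlled, including those in which the gadgets are scrambled. Section 2 builds a lock which, once opened, allows everything to be permuted. Sections 3–5 arrange that opening the lock can require running a given machine until it halts. Sections 6 and 7 prove Theorem 3 and can be read independently. All constructions in Sections 2–5 take polynomial time.

## 2. The lock

Consider a finite graph $G$ in which some vertices are called *exits*. Its *escape time* $\operatorname{esc}(G)$ is the maximum distance from a vertex to the set of exits. It is infinite if some vertex cannot reach an exit. Write $G\succeq H$ if both escape times are infinite, or if both are finite and $\operatorname{esc}(G)\ge\operatorname{esc}(H)$.

A *puzzle* is a friends-and-strangers graph together with a set of *forbidden* pairs (person, house). Its exits are the configurations containing a forbidden pair. Forbidden pairs do not prevent any swap. A *rectangle* is a product of a set of people and a set of houses.

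**Lemma 4.** *Let $\Pi$ be a puzzle with $m$ people whose forbidden set is a union of $r$ rectangles. For every $n\ge m+4r+14$ there are $n$-vertex graphs $X,Y$ such that $\mathrm{FS}(X,Y)$ is connected if and only if $\operatorname{esc}(\Pi)<\infty$. In that case its diameter is at least $\operatorname{esc}(\Pi)$.*

**Proof.** First add $r+5$ friendless people and $r+5$ isolated houses, and forbid the new people in the old houses. This adds one rectangle and preserves the escape time.

After renaming, $\Pi$ has people $P$, houses $Q$ and rectangles $S_j\times T_j$ for $1\le j\le r$, where
$$r\ge1,\qquad |Q|\ge r+4,\qquad t:=n-|Q|-r-2\ge 2r+4.$$
Put $S_j=\varnothing$ and $T_j=Q$ for $r<j\le t$.

Add a *prisoner* $h$, *wardens* $w_1,\dots,w_{r+1}$ and *sentries* $z_1,\dots,z_t$, together with houses $h',w_i',z_j'$. Call $z_j$ and $z_j'$ *spare* if $j>r$. Keep the edges of $\Pi$ and add the following friendships:

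- $h$ with everyone except the wardens;
- $w_i$ with $z_j$ when $i\le j$;
- $z_j$ with every member of $S_j$.

Add the following roads:

- from each $w_i'$ to $h'$ and to all of $Q$;
- from $w_i'$ to $z_j'$ when $i>j$;
- from $z_j'$ to all of $T_j$ and to every other sentry house.

Call a configuration *open* if $h$ is not in $h'$.

*All open configurations lie in one component.* Let $Y^-=Y-h'$, and delete any set of at most $r+1$ houses from $Y^-$. At least three houses of $Q$ and three spare houses remain, and these two sets are completely joined. Every other remaining house is adjacent to all of one of the two sets. The remaining graph is therefore 2-connected, and it contains a triangle.

By Wilson's theorem, in an open configuration $h$ can permute the non-wardens in $Y^-$ arbitrarily. A spare sentry is a friend of every warden. Hence a warden can step to any adjacent warden-free house of $Y^-$: bring a spare sentry there and swap. The configuration is still open afterwards.

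If a warden occupies $h'$, some $w_i'$ is warden-free, so that warden can step into $Y^-$. Each warden can then walk to any warden-free house of $Y^-$ while avoiding the other wardens. We can therefore put the wardens, one at a time, in prescribed houses of $Q$. Deleting these houses from $Y$ leaves a 2-connected graph with a triangle, because $h'$ has $r+1\ge2$ neighbours. Wilson's theorem now puts everyone else in prescribed houses. This proves the claim.

*The remaining configurations.* Call a configuration *locked* if $h$, every $w_i$, and every $z_j$ with $j\le r$ occupy their own houses, and the spare sentries occupy the spare houses. A locked configuration restricts to a configuration of $\Pi$.

Suppose $h$ is in $h'$. If a non-warden occupies a warden house, one swap opens the configuration. So assume the wardens fill the warden houses. If some sentry can swap with a warden, two swaps open the configuration. This applies whenever a sentry is in $Q$, since all sentries are friends of $w_1$.

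Otherwise the sentries fill the sentry houses, and the configuration maps the bipartite graph $\{w_iz_j:i\le j\}$ into the bipartite graph of non-roads $\{w_i'z_j':i\le j\}$. These have equally many edges, so the map preserves degrees. Here $w_i$ has degree $t-i+1$ and $z_j$ has degree $\min(j,r+1)$. The configuration is therefore locked. Thus every configuration that is not locked can reach an open one.

If a locked configuration restricts to an exit of $\Pi$, some $z_j$ can swap into $Q$, and we reach an open configuration. If it restricts to a non-exit, the lists of edges show that the only available swaps are those of $\Pi$. Both assertions follow. ∎

## 3. Probes

We next show how to inspect a puzzle and impose constraints on its swaps.

A *probe* $x$ for a puzzle $\Pi$ consists of a house $q_x$, called its *port*, and a set $S_x$ of people, none of whom is forbidden in $q_x$. Different probes may have the same port and set. Treat the probes as Boolean variables. Let $\varphi$ be a set of clauses, each a disjunction of two literals on different probes.

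A *state* is a configuration of $\Pi$ together with an assignment satisfying $\varphi$, subject to two conditions:

- true probes have distinct ports;
- the port of each true probe $x$ is occupied by a member of $S_x$.

The ports of true probes are said to be *held*. Two states are adjacent if they differ in the value of one probe, or by a swap of $\Pi$ involving no held house. A state is an exit if its configuration is. Call this graph $\Pi_\varphi$.

We call $\Pi_\varphi$ *safe* if, in every non-exit state and for every true probe $x$, each neighbour of $q_x$ occupied by a member of $S_x$ is held.

**Lemma 5.** *Suppose $\Pi_\varphi$ is safe and has $s$ probes and clauses in total. By adding $O(s)$ people and houses to $\Pi$, one obtains a puzzle $\Pi'\succeq\Pi_\varphi$. Every new forbidden pair involves a new person or a new house.*

**Proof.** *Houses and roads.* For each probe $x$, add a path called its *track*. It consists of two *arms*, one for each of the literals $x$ and $\bar x$, which share a centre $m_x$. Starting at the centre, the arm of a literal $\ell$ has one *buffer edge*, followed by one edge, called a *slot*, for each clause containing $\ell$. The *inner* end of an edge is the end nearer the centre.

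Join $m_x$ to $q_x$. For each clause, join the inner ends of its two slots.

*People and friendships.* Add an *agent* $a_x$ for each probe, a *buffer* for each arm, and a *key* and a *blocker* for each clause. The numbers of new people and new houses agree. Put $M_x=S_x$ and $M_{\bar x}=\{a_x\}$. The new friendships join:

- $a_x$ to all of $S_x$;
- the buffer of arm $\ell$ to all of $M_\ell$;
- the key of a clause $\ell\vee\ell'$ to its blocker and to all of $M_\ell\cup M_{\ell'}$.

*Forbidden pairs.* Every pair involving a new person or house is forbidden, with these exceptions:

- $a_x$ may be in $q_x$;
- members of $M_\ell$ may be anywhere on arm $\ell$, including the centre;
- a buffer may be at either end of its buffer edge;
- a key may be at either end of either slot of its clause;
- a blocker may be at the inner end of either slot of its clause.

*Structure of non-exit configurations.* If the key and blocker of a clause lie in the same slot of that clause, swapping them gives an exit. Call all other non-exit configurations *proper*.

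In a proper configuration, every track edge has a designated person at one of its ends, called its *rider*. For a buffer edge this is its buffer, and for a slot it is the key or blocker of its clause. Exactly one house of each track remains. Its occupant, the *mover*, lies in $S_x\cup\{a_x\}$.

Since the track is a path, each rider occupies the end of its edge farther from the mover. So a rider is at the inner end exactly when its edge lies between the centre and the mover.

Declare $x$ true if its mover lies in $S_x$. In that case $a_x$ must be in $q_x$, so true probes have distinct ports. Replacing these agents by the corresponding movers gives a non-exit configuration of $\Pi$. Each blocker is at an inner end, so the literal of its arm is true. Hence $\varphi$ is satisfied, and we have associated a non-exit state with each proper configuration.

Every non-exit state arises in this way: put the movers at the far ends of the arms of true literals, and put each blocker in the slot of a true literal.

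*Swaps from a proper configuration.* We check the four kinds of road.

1. The road joining the two slots of a clause has the blocker at one end. The blocker can swap only with its key. The result is proper and has the same state.

2. No two riders on one track are friends. A swap along a track edge therefore exchanges the mover with the rider of that edge, which must be a buffer or a key. The buffer admits only members of $M_\ell$ to arm $\ell$. The result is proper and has the same state.

3. Consider $m_xq_x$. If $x$ is true, then $q_x$ contains $a_x$, and $m_x$ contains the mover or the buffer of arm $x$. Only the mover can swap with $a_x$. If $x$ is false, then $m_x$ contains $a_x$ or the buffer of arm $\bar x$, whose only friend is on the track. So the only possible swap is between $a_x$ and a member of $S_x$. In both cases the result is proper, and the state changes by flipping $x$.

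4. On an old road, safety prevents any agent from swapping. A swap of two old people is a swap of $\Pi$ involving no held house. It gives an exit if the new state is an exit, and a proper configuration otherwise.

Thus a path from a proper configuration to its first exit projects to a walk, of no greater length, ending at an exit of $\Pi_\varphi$. Hence $\operatorname{esc}(\Pi')\ge\operatorname{esc}(\Pi_\varphi)$.

Conversely, every move from a non-exit state can be carried out from any proper configuration representing it. This is immediate for swaps of $\Pi$.

To flip $x$, first walk every mover to the far end of the arm of its true literal. This is possible because the riders ahead of it are at outer ends, and so are not blockers. Let $\ell$ be the currently true literal of $x$. Since the flip preserves $\varphi$, every clause containing $\ell$ has its other literal true. Both riders of that clause are then at inner ends, so we can put its key in the slot on arm $\ell$. Now walk the mover of $x$ to the centre and swap across $m_xq_x$.

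It follows that $\operatorname{esc}(\Pi')$ is finite whenever $\operatorname{esc}(\Pi_\varphi)$ is. ∎

## 4. Rotation systems

A *register* is a path of houses with its own set of equally many people. A *rotation system* consists of disjoint registers and a list of rules. An *arrangement* places the people of each register bijectively in its houses.

Each rule has a *target* register and an ordered list of *tests* $(S_i,q_i)$. The $q_i$ are distinct houses outside the target, and $S_i$ is a set of people from the register containing $q_i$. The test passes if the occupant of $q_i$ lies in $S_i$. We require of each test that

> $(\ast)$ either $|S_i|=1$, or every neighbour of $q_i$ is the house of an earlier test of the same rule.

There are two kinds of rule.

- A *rotation rule* specifies a subpath of the target with at least two houses. If its tests pass, the occupants of this subpath may be rotated cyclically, by any amount, in one move.
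- An *alarm rule* specifies a person $p$ and a set $T$ of houses of the target. If its tests pass and $p$ is in $T$, the arrangement is an exit.

Moves are reversible, so the arrangements form a graph with exits.

**Lemma 6.** *Let $\Sigma$ be a rotation system with a distinguished register of $L$ houses. Let $s\ge1$ bound the total number of other houses, rules and tests. There is a puzzle $\Pi'\succeq\Sigma$ with $L+O(s)$ people whose forbidden set is a union of $O(s)$ rectangles.*

**Proof.** Add a register with one house and one person, the *baton*. Begin every rule with the test that the baton is in its house.

Define a puzzle $\Pi$ as follows. Start with the register paths and no friendships. For each rule $g$, add a *worker* $h_g$ and its *home* $e_g$.

- For a rotation rule, make $h_g$ a friend of all people of the target, and join $e_g$ to both ends of the specified subpath.
- For an alarm rule, make $h_g$ a friend of $p$, and join $e_g$ to all of $T$.

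Allow the people of a register in its houses and in the homes of rotation rules targeting it. Allow each worker at home, and allow each rotation worker in its target. Forbid all other pairs.

For a rule $g$ with $r$ tests, introduce probes $x_{g,1},\dots,x_{g,r}$ for these tests, and a probe $y_g$ with port $e_g$ and set $\{h_g\}$. Let $\varphi$ consist of all clauses
$$x_{g,i+1}\Rightarrow x_{g,i},\qquad \bar y_g\Rightarrow x_{g,r}.$$

Call $g$ *active* if $x_{g,1}$ is true. These probes share the baton's house as their port, so at most one rule is active. The workers of inactive rules are held at home. The worker of the active rule can be released only when all its tests pass.

The graph $\Pi_\varphi$ is safe. There is nothing to check for singleton sets. If any other probe $x_{g,i}$ is true, the neighbours of its port within the register are held by $(\ast)$. Its other neighbours are homes of rules different from $g$, and these are held too.

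Call a non-exit state *idle* if no rule is active. Idle states correspond bijectively to arrangements. Every non-exit state can reach an idle one: walk the active worker home through its target if necessary, make $y_g$ true, and make the test probes false in reverse order.

Between consecutive idle states only one rule is active. A released rotation worker moves in a connected graph with exactly one cycle, formed by its home and its subpath. Immediately retracing a step undoes that swap. After such steps are cancelled, any closed walk from home is a number of circuits of the cycle. Its effect is therefore a rotation of the subpath, and every rotation is obtainable.

An exit can be entered only through a swap by an alarm worker, and this is possible exactly when its alarm applies. Hence $\Pi_\varphi\succeq\Sigma$.

Apply Lemma 5. Every forbidden pair involves one of the $O(s)$ people or houses outside the distinguished register. One rectangle for each of these suffices. ∎

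## 5. Machines, and proofs of Theorems 1 and 2

A *machine* has a control state $c\in\{0,1\}^k$ and a *tape* $(x_1,\dots,x_N)$, which is a permutation of $[N]$, with $N\ge2$. The control state determines one of four instructions:

- *halt*;
- *shift* the tape to $(x_N,x_1,\dots,x_{N-1})$;
- *transpose* $x_1$ and $x_2$;
- *read* the $j$th binary digit of $x_1$, for a specified $j$.

Unless it halts, the machine then enters the control state $f(c,b)$, where $b$ is the digit read, or $0$ if none was read. The machine has *size* at most $s$ if $s\ge k+\log_2N$ and a circuit with at most $s$ gates of fan-in at most two computes the instruction and $f$.

The *worst running time* is the maximum number of steps before halting, over **all** initial control states and tapes. It may be infinite.

**Proposition 7.** *There is a constant $C_0$ with the following property. Given a machine of size at most $s$ and an integer $n\ge N+C_0s$, one can construct $n$-vertex graphs $X,Y$ such that $\mathrm{FS}(X,Y)$ is connected if and only if the worst running time is finite. In that case its diameter is at least the worst running time.*

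**Proof.** *Step 1: a graph that follows the machine.* Take a register with houses $d_1,\dots,d_{N+1}$, in path order, and people $[N]\cup\{\star\}$. A *label* is a pair $A=(c,i)$ with $i\in\{0,1,2,3\}$. Assign a set $I(A)$ of houses to each label:

- $I(c,0)=\{d_2\}$ if $c$ does not halt;
- $I(c,1)=\{d_1,d_2\}$ if $c$ shifts or transposes;
- $I(c,2)$ is the whole register if $c$ shifts, and is $\{d_1,d_2,d_3\}$ if $c$ transposes;
- $I(A)=\varnothing$ in all other cases.

Define undirected *links* between labels, each with a condition on the register.

| Instruction of $c$ | Linked labels | Condition |
|---|---|---|
| read digit $j$ | $(c,0)$ and $(f(c,b),0)$ | $\star$ is in $d_2$, and digit $j$ of the occupant of $d_1$ is $b$ |
| shift or transpose | $(c,0)$ and $(c,1)$ | $\star$ is in $d_2$ |
| shift or transpose | $(c,1)$ and $(c,2)$ | $\star$ is in $d_1$ |
| shift or transpose | $(c,2)$ and $(f(c,0),0)$ | $\star$ is in $d_2$ |

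Let $H$ have vertices $(A,\pi)$, where $\pi$ is an arrangement of the register. A move either rotates $I(A)$ or changes the label along a link whose condition holds. A vertex is an exit if $\star$ is outside $I(A)$.

Identify the machine configuration $(c,x)$ with the vertex having label $(c,0)$ and arrangement $(x_1,\star,x_2,\dots,x_N)$. This vertex is an exit exactly when $c$ halts. The read links give exactly the reading steps of the machine.

The non-exit vertices with $i\in\{1,2\}$ split into connected pieces, one for each shifting or transposing configuration $(c,x)$. Its piece consists of the vertices with label $(c,i)$ obtained from $(\star,x_1,\dots,x_N)$ by rotating $I(c,i)$. The position of $\star$ determines the rotation. Hence the piece is attached to exactly $(c,x)$ and its successor, and to nothing else.

The remaining running times of a configuration and its successor either differ by one or are both infinite. Thus $\operatorname{esc}(H)$ is at least the worst running time, and it is finite exactly when that time is finite.

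*Step 2: a rotation system $\Sigma\succeq H$.* Represent a bit by a register with two houses and people $0,1$. Its value is the occupant of the first house. Checking a literal is then a singleton test, and flipping the bit is a rotation.

Use bits to store two labels $A^0,A^1$ and a selector $\theta$. A circuit of size $O(s)$ with inputs $A^0,A^1$ computes the following outputs:

- for each of the $O(\log N)$ conditions $\tau$ in the table, whether $A^0$ and $A^1$ have a link with condition $\tau$;
- for each $e\in\{0,1\}$ and each of the at most five possible sets $I$, whether $I(A^e)=I$.

Add one bit for each gate, including the outputs. Correctness of all gate bits is expressed by clauses $C_1,\dots,C_M$, where $M=O(s)$ and each clause has at most three literals, on distinct bits. Add *verification bits* $u_1,\dots,u_M$.

Use the following rules, omitting references to $u_0$ and $u_{M+1}$.

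1. For each literal of $C_t$: flip $u_t$ if that literal is true, $u_{t-1}=1$ and $u_{t+1}=0$.
2. If $u_1=0$, flip any gate bit. If $u_1=0$ and $\theta=e$, flip any bit of $A^{1-e}$.
3. For each $\tau$: flip $\theta$ if $u_M=1$, the output for $\tau$ is $1$, and $\tau$ holds.
4. If $u_M=1$, $\theta=e$ and the output for $I(A^e)=I$ is $1$, rotate $I$ (when $|I|\ge2$). Under the same tests, raise an alarm if $\star$ is outside $I$.
5. Raise an alarm if $u_t=1$ and $C_t$ is false. For $t>1$, also raise an alarm if $u_t=1$ and $u_{t-1}=0$.

There are $O(s)$ rules, each with $O(1)$ tests. The only non-singleton tests are at $d_1$. They follow a test at its only neighbour $d_2$, so $(\ast)$ holds.

Call an arrangement *sound* if no alarm of type 5 applies. Unsound arrangements are exits, and moves preserve soundness. In a sound arrangement, $u_M=1$ implies that all gate bits are correct.

Map each sound arrangement to $(A^\theta,\pi)$. This map is onto $V(H)$. It sends each move to a move or to no change, and it sends exits to exits. Hence $\operatorname{esc}(\Sigma)\ge\operatorname{esc}(H)$.

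Conversely, from a sound arrangement we can set the verification bits to $0$ in decreasing order. We can then write any label in $A^{1-\theta}$, set the gate bits correctly, and set the verification bits to $1$ in increasing order. Rules 3 and 4 now realize any desired move of $H$, or raise an alarm if $(A^\theta,\pi)$ is an exit. Thus $\Sigma\succeq H$.

Lemmas 6 and 4 complete the proof. ∎

In both applications a clock resets the control periodically, so that arbitrary initial states are harmless. Gopalan, Kolaitis, Maneva and Papadimitriou [6] use such a clock for solution graphs of Boolean formulas.

**Proof of Theorem 1.** The standard routine for the lexicographic successor of a permutation [8] is as follows. Find the largest $i$ with $x_i<x_{i+1}$, and halt if there is none. Find the largest $j$ with $x_j>x_i$. Exchange $x_i$ and $x_j$, and reverse $x_{i+1},\dots,x_N$.

This needs only two tape operations: copying a specified entry into a variable, and exchanging two specified consecutive entries. Each is performed by $N$ shifts, pausing when the relevant entry is first in order to read its digits or to transpose.

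The routine is therefore a fixed program, running in $N^{O(1)}$ steps, with a bounded number of $O(\log N)$-bit variables. Each step copies, compares, increments or decrements variables, or appends a digit to one. These operations have circuits of size $O(\log N)$. Steps that do not need the tape perform a dummy read, and after producing the successor the routine idles.

Add a clock of $O(\log N)$ bits whose period exceeds the running time of the routine. It advances at every step. On overflow, it resets all other control bits to the start of the routine.

From any initial state, the machine halts or reaches a reset. After that, each period advances the tape lexicographically, until the machine halts at $(N,\dots,1)$. So the worst running time is finite. Starting at a reset with tape $(1,\dots,N)$, the machine runs for at least $N!-1$ full periods, and hence for at least $N!$ steps.

The machine has size $O(\log N)$. Apply Proposition 7 with $N=n-\lceil C\log n\rceil$ and $C$ sufficiently large. ∎

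**Proof of Theorem 2.** Reachability between two configurations is in PSPACE by Savitch's theorem, and all pairs can be checked in polynomial space.

For hardness, fix a deterministic polynomial-space Turing machine deciding a PSPACE-complete language, and an input $w$. Take $N=2$ and ignore the tape. The control stores a configuration of the Turing machine and a clock with polynomially many bits, whose period exceeds the running time on $w$. Each step advances both, leaving terminal or invalid Turing configurations unchanged. On overflow, our machine halts if the stored configuration is accepting. Otherwise it resets to the initial configuration on $w$.

If $w$ is accepted, the machine halts from every state by the second overflow. If $w$ is rejected, it never halts after a reset. Its size is polynomial in $|w|$, so Proposition 7 gives the reduction. ∎

## 6. A lemma on weighted graphs

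Mawhinney [10] constructs disconnected examples by blowing up a weighted graph and its complement. The next lemma limits what such weighted graphs can achieve. Section 7 shows that, asymptotically, no other obstruction does better.

We write $N(v)$ and $N[v]$ for open and closed neighbourhoods.

**Lemma 8.** *Let $m\ge5$ be an integer, $\alpha>3/(m+1)$ and $\gamma<2/m$. Let $G$ be a connected graph on $\nu\ge2$ vertices, with positive weights $w$ of total $1$. Suppose that*
$$w(N[v])\ge\alpha\quad\text{and}\quad w(N(v))\le\gamma\qquad\text{for all }v.$$
*Then $m=5$ and $9\alpha-4\gamma\le3$.*

**Proof.** Put $d=\alpha-\gamma$. Then
$$d>\frac{m-2}{m(m+1)},\qquad \frac d\gamma>\frac{m-2}{2m+2}.$$
The last bound increases with $m$, and equals $\frac14,\frac27,\frac5{16},\frac13$ for $m=5,6,7,8$. We record four facts.

**(a)** Every weight is at least $d$. So all degrees are at most $3$, and a neighbour of a vertex of degree $r$ has weight at most $\gamma-(r-1)d$. If $\gamma\ge3d$, then $m\le7$. If $m=7$, then $\gamma-2d<3\gamma/8$.

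**(b)** Two open neighbourhoods cannot cover $G$, so $G$ is not a star or a single edge. Hence every vertex has a neighbour of degree at least $2$, and every weight is at most $\gamma-d<3\gamma/4$.

**(c)** If some vertex has degree $r$, then $(\nu-r-1)d\le1-\alpha<md$. Thus $\nu\le m+r$.

**(d)** Suppose $m\le7$ and two vertices at distance at least $3$ have degrees $r,r'$. Then
$$0\le(\nu-r-r'-2)d\le1-2\alpha<\frac{m-5}{m+1}.$$
This forces $m\in\{6,7\}$ and $\nu\le m+r+r'-3$.

*There are no leaves.* Suppose $v_1$ is a leaf. By (b) there is a path $v_1v_2v_3v_4$. By (a),
$$\gamma+d\le w(v_1)+w(v_2)\le2\gamma-(\deg v_2+\deg v_3-2)d.$$
Since $\gamma<4d$, both degrees equal $2$, and $\gamma\ge3d$. By (a) and (d), $m\in\{6,7\}$.

Let $R=V(G)\setminus\{v_1,\dots,v_4\}$. Then $w(R)\ge1-2\gamma$, which exceeds $\gamma$ if $m=6$ and exceeds $3\gamma/2$ if $m=7$. By (b) and (c), $\nu\in\{m,m+1\}$. By (d), no vertex of $R\cup\{v_4\}$ is a leaf. Each remaining possibility contradicts the lower bound on $w(R)$:

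- If $\nu=m+1$, then (d) shows that all vertices of $R\cup\{v_4\}$ have degree $3$. Parity gives $m=7$, and $w(R)\le4(\gamma-2d)<3\gamma/2$.
- If $\nu=m=6$, then $R\subseteq N(v_4)$, so $w(R)\le\gamma$.
- If $\nu=m=7$ and $R$ is a triangle, then $2w(R)\le3\gamma$. If $R$ is not a triangle, two of its vertices are adjacent to $v_4$ and together weigh at most $\gamma-d$. Then $w(R)\le2(\gamma-d)<3\gamma/2$.

*Reduction to two orders.* If $G$ were $r$-regular, summing the hypotheses would give
$$rm/2<\nu<(r+1)(m+1)/3.$$
No integer satisfies this for $r=2$ or $r=3$. So the numbers $n_2,n_3$ of vertices of degrees $2,3$ are both positive, and $n_3$ is even. In particular $\gamma\ge3d$ and $m\le7$. Also $2\le\sum_v w(N(v))\le\nu\gamma$, so $\nu>m$. By (c), $\nu\in\{m+1,m+2\}$.

*The case $\nu=m+1$.* If all neighbours of some vertex had degree $3$, the open neighbourhoods of the other $m$ vertices would cover every vertex at least twice. This gives $2\le m\gamma$, which is false. So every vertex has a neighbour of degree $2$. Hence $n_2\ge\nu/2$ and $n_3\in\{2,4\}$.

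If $n_3=2$, the two vertices of degree $3$ have no common neighbour. Then
$$1\le2\gamma+(m-5)\tfrac34\gamma\le m\gamma/2<1.$$
If $n_3=4$, then $\nu=8$, $m=7$, and every vertex has exactly one neighbour of degree $2$. Every vertex therefore has a neighbour of degree $3$, and $1\le8(\gamma-2d)<3\gamma<1$.

Both are contradictions, so $\nu=m+2$. By (d), any two vertices of degree $2$ are within distance $2$.

*The case $\nu=m+2$ with $m\in\{6,7\}$.* Call a vertex *heavy* if all its neighbours have degree $2$. Every other vertex weighs at most $\gamma-2d$, and $3(\gamma-2d)<\alpha$. So each vertex of degree $2$ has a heavy vertex in its closed neighbourhood.

Suppose there is exactly one heavy vertex $h$. Then $n_2=3$, so $\nu=9$ and $m=7$. Choose an edge $vu$ with $v\in N(h)$ and $u\notin N[h]$. The vertex $u$ has degree $3$, so $N(v)\cup N(u)$ consists of five vertices, including $h$. This gives the contradiction
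$$1\le2\gamma+4(\gamma-2d)<7\gamma/2<1.$$

Next suppose some heavy vertex $h$ has degree $2$. Let $v,v'$ be its neighbours, and let $u,u'$ be their other neighbours. All vertices of degree $2$ are among these. If $u$ has degree $2$, it is within distance $2$ of $v'$, so $u=u'$ or $uu'$ is an edge. As $G$ is not a cycle, we get a 5-cycle joined by a single edge to the remaining three or four vertices. These all have degree $3$, which is impossible by counting their edges. Hence $u$, and likewise $u'$, has degree $3$. But then $h$ is the only heavy vertex, which we have excluded.

So there are two heavy vertices $h,h'$ of degree $3$. Each vertex of $N(h)\,\triangle\,N(h')$ has one further edge. For $v\in N(h)\setminus N(h')$ and $v'\in N(h')\setminus N(h)$, the further edges must coincide or end at a common vertex.

If $|N(h)\setminus N(h')|\ge2$, all these edges must end at one vertex, of degree at least $4$. Otherwise, since $G$ is connected and $\nu\ge8$, the set $N[h]\cup N[h']$ has six vertices and sends exactly two edges out, both to a seventh vertex. The remaining one or two vertices are then attached by a single edge, which creates a leaf. This case is therefore impossible.

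*The case $m=5$, $\nu=7$.* By (d), $G$ has diameter at most $2$. Counting vertices within distance $2$ shows that each vertex of degree $2$ has two neighbours of degree $3$ and lies on no cycle of length $3$ or $4$. Thus $2n_2\le3n_3$, and $n_2\in\{1,3\}$.

If $n_2=1$, give coefficient $\frac12$ to the vertex of degree $2$ and its two neighbours, and $\frac14$ to the other four vertices. The coefficients on every open neighbourhood sum to $1$. Summing the inequalities $w(N(v))\le\gamma$ with these coefficients gives $1\le5\gamma/2$, a contradiction.

If $n_2=3$, then $G$ is $K_4$ with three pairwise intersecting edges subdivided once. They do not form a triangle, since a subdividing vertex would then lie on a 4-cycle. So they form a star. Let $W_0$ be the weight of its centre, $W_1$ the total weight of the subdividing vertices, and $W_2$ that of the remaining triangle. Then
$$3W_2+W_1\ge3\alpha,\qquad W_2+W_1+3W_0\ge3\alpha,\qquad W_1\ge3(\alpha-\gamma).$$
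Adding these with coefficients $2,3,4$ gives $9\ge27\alpha-12\gamma$, as required. ∎

## 7. Proof of Theorem 3

Since $\mathrm{FS}(X,Y)\cong\mathrm{FS}(Y,X)$, assume $\alpha\le\beta$. The set $\mathcal D$ is closed in $(0,1)^2$. Choose $\eta>0$ so that $\alpha'=\alpha-3\eta$ and $\beta'=\beta-3\eta$ are positive and $(\alpha',\beta')\notin\mathcal D$. Then $\beta'>3/5$.

Put $\gamma=1-\beta'$, and choose $m\ge5$ with $2/(m+1)\le\gamma<2/m$. The definition of $\mathcal D$ gives $\alpha'>3/(m+1)$, and also $9\alpha'-4\gamma>3$ if $m=5$. In particular $\alpha'+\beta'>1$. Lemma 8 yields:

> $(\dagger)$ A connected graph with positive weights of total $1$, in which $w(N[v])\ge\alpha'$ and $w(N(v))\le1-\beta'$ for all $v$, has only one vertex.

Fix a configuration $\sigma$ and two people $a,b$. Name each house after its occupant in $\sigma$. Then $X$ and $Y$ have the same vertex set, and $\sigma$ is the identity.

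### Step 1: reduction to a blow-up

There is a set $K\ni a,b$, of size bounded in terms of $\alpha$ and $\eta$, such that $X[K]$ is connected and all but at most $\eta n$ people have a friend in $K$. Indeed, $\ell$ independent random people leave at most $(1-\alpha)^\ell n$ people without such a friend, in expectation. We can connect them and $a,b$ by shortest paths, because $\operatorname{diam}X\le3/\alpha$.

Let $V'$ be the set of people outside $K$ with a friend in $K$. For large $n$ we have $|V'|\ge(1-2\eta)n$. Call a tuple $(v_1,\dots,v_k)\in(V')^k$ *good* if its entries are distinct and every vertex of $K\cup\{v_1,\dots,v_k\}$ has, among the $v_i$, at least $\alpha'k$ neighbours in $X$ and at least $\beta'k$ neighbours in $Y$. By Hoeffding's inequality and a union bound, we can fix $k\ge10$ so that at least half of all tuples are good when $n$ is large.

The *pattern* of a good tuple is the pair of labelled graphs induced by $X$ and $Y$ on $K\cup\{v_1,\dots,v_k\}$, with $a,b$ marked. We write its vertex set as $K\cup[k]$. There are boundedly many patterns. By Erdős's theorem, for any fixed $t$ and large $n$, there are disjoint $t$-sets $U_1,\dots,U_k$ all of whose transversals are good and have the same pattern.

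Consider the *infinite model* of this pattern. In both graphs, replace each $i\in[k]$ by infinitely many pairwise nonadjacent copies, said to have *type* $i$. It suffices to connect $\sigma$ to $\sigma\circ(a\,b)$ by finitely many swaps in every such model. There are finitely many patterns, so the lengths of these sequences are then bounded by some $C$. Taking $t=2C$ realizes the required sequence in $X$ and $Y$.

We now work in the infinite model. All configurations considered differ from $\sigma$ in finitely many places.

### Step 2: every type of person can reach every type of house

Start from $\sigma_0\in\{\sigma,\sigma\circ(a\,b)\}$. Since $\alpha'+\beta'>1$, each $p\in K$ has a type $j(p)$ such that $p$ is a friend of the people of that type and $\sigma_0(p)$ is adjacent to the houses of that type.

Call a configuration *standard* if each $p\in K$ occupies a house of type $j(p)$. We reach one from $\sigma_0$ in $|K|$ swaps, and we can avoid any prescribed finite set of typed people while doing so.

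An *$(i,c)$-resident* is a person of type $i$ in a house of type $c$. Call $(i,c)$ *available* if the following holds. From every standard configuration, and for every finite set $Z$ of typed people, we can reach a standard configuration with an $(i,c)$-resident outside $Z$, without moving anyone in $Z$.

The pair $(i,i)$ is available, since infinitely many such residents already exist. By enlarging $Z$ repeatedly, we can obtain any finite supply of residents of available kinds at the same time.

Let $A_i$ be the component containing $i$ of the graph induced by the pattern's roads on $\{c:(i,c)\text{ is available}\}$. Put $j(i)=i$ for $i\in[k]$. Call the types $j(u)$ and $j(u')$ *coupled* whenever $uu'$ is a friendship of the pattern. The resulting graph on $[k]$ is connected, and it contains all friendships between types.

**Claim.** *If $i$ and $i'$ are coupled, then either $A_i=A_{i'}$ or no road joins $A_i$ to $A_{i'}$.*

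Let the friendship $uu'$ witness the coupling, and suppose a road joins $c\in A_i$ to $c'\in A_{i'}$. We show that $(i,c')$ and $(i',c)$ are available. First obtain, outside the given set $Z$, enough residents of available kinds for the following steps.

We bring a representative of $u$ to a house of type $c$. If $u$ is a type, take an $(i,c)$-resident. If $u\in K$, choose a path $i=c_0,\dots,c_\ell=c$ in $A_i$, and swap $u$ successively with residents of kinds $(i,c_1),\dots,(i,c_\ell)$. Likewise bring a representative of $u'$ to a house of type $c'$. Swap the two representatives.

If $u$ is a type, we now have an $(i,c')$-resident. If $u\in K$, walk $u$ back using unused residents of kinds $(i,c_\ell),\dots,(i,c_0)$. The first of these becomes an $(i,c')$-resident. Do the same for $u'$. The final configuration is standard, so both pairs are available.

Thus, for every road $cc'$ with $c\in A_i$ and $c'\in A_{i'}$, both ends lie in both sets. Since both sets are connected, the existence of one such road forces $A_i=A_{i'}$. This proves the claim.

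Partition $[k]$ into blocks according to the value of $A_i$. Each block is contained in its associated set $A_i$. Give a block $B$ weight $|B|/k$, and join two different blocks if they contain coupled types. This weighted graph is connected.

For $i\in B$, all types that are friends of $i$ lie in blocks of $N[B]$. So $w(N[B])\ge\alpha'$. By the claim, $i$ has no road to any block of $N(B)$. So $w(N(B))\le1-\beta'$. By $(\dagger)$ there is only one block. Hence every $A_i$ equals $[k]$, and every pair is available.

### Step 3: exchanging $a$ and $b$

A *stock* in a configuration is a set consisting of one $(i,c)$-resident for every $(i,c)\in[k]^2$. Given a stock, we can perform any finitely supported permutation of the people outside it, restoring the stock afterwards. As in [2, 3], we prove this by applying Wilson's theorem among the friends of one person.

The people outside the stock induce a connected friendship graph, because $X[K]$ is connected and every typed person has a friend in $K$. So it suffices to exchange two friends $p,p'$ outside the stock.

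Choose a type $i$ whose people are friends of $p$. Consider $p$, $p'$ and the $k$ stock members of type $i$. The person $p$ is a friend of all the others. Their $k+2$ houses include one of each type, and so induce a graph of minimum degree at least $\beta'k>(k+2)/2$. Such a graph is 2-connected and contains a triangle. Wilson's theorem gives the exchange.

By Step 2, from $\sigma$ we can reach a configuration $\tau$ with a stock $Z$. From $\sigma\circ(a\,b)$ we can reach a configuration $\tau'$ with a stock $Z'$, while avoiding the people of $Z$ and the original occupants of the houses $\tau(Z)$. The two stocks then use disjoint sets of people and disjoint sets of houses.

Choose a configuration $\rho$ that agrees with $\tau$ on $Z$ and with $\tau'$ on $Z'$. The stock $Z$ connects $\tau$ to $\rho$, and the stock $Z'$ connects $\rho$ to $\tau'$. So finitely many swaps connect $\sigma$ to $\sigma\circ(a\,b)$, as Step 1 requires.

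Finally, every permutation of $n$ people is a product of fewer than $n$ transpositions. This gives the diameter bound. ∎
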